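\documentclass[amsmath,amssymb,aps,onecolumn]{revtex4}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\UD}{U_{\text{D}}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{Superfluids and Disorder beyond the Gaussian Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ultracold bosons in a quenched random potential, at zero temperature and in the
weak-coupling limit described by the inhomogeneous saddle point of the functional integral.
The Gaussian theory gives the condensate and superfluid depletions to first order in the
disorder correlator $\gamma^2$, and it suggests that the superflow stops at a finite disorder
strength. For $\delta$-correlated disorder we obtain the terms of order $\gamma^4$ in closed
form in one, two and three dimensions. We then determine the fate of the superflow without
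expanding in the disorder. In one dimension we prove that the density distribution has a
power-law tail at low density, whose exponent is fixed by the ground state of a quartic
oscillator. The superfluid density is positive if and only if the chemical potential exceeds
$\mu_c=\nu_c(m\gamma^4/2\hbar^2)^{1/3}$, where $\nu_c$ solves an explicit equation and
$0.59<\nu_c<0.60$. It vanishes at $\mu_c$ with critical exponent one. In two and three
dimensions we prove that Gaussian disorder of finite range, however strong, leaves a positive
superfluid density in this limit.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold gases allow one to expose a Bose fluid to a random potential of known statistics
while tuning its interactions. Matter waves have been localized in speckle and quasiperiodic
potentials \cite{billy,roati}, and the reduction of the superfluid fraction by a static density
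modulation has been measured \cite{chauveau,tao}. The competition between superfluidity and
localization, known as the dirty-boson problem \cite{fisher}, is therefore open to quantitative
tests.

The analytical benchmark goes back to Huang and Meng \cite{huang} and to Giorgini, Pitaevskii
and Stringari \cite{giorgini}. Cappellaro and Salasnich \cite{cs} derived it by functional
integration in $d$ dimensions, both by a direct quenched average and with replicas. At the
Gaussian level, disorder removes a density $n_\gamma$ from the condensate and a density
$(4/d)n_\gamma$ from the superfluid. From this they conclude that disorder can destroy the
superflow. They also observe that an expansion around a uniform background is not
self-consistent, and they leave the superfluid-glass transition aside.

Related work falls into two groups. The first is perturbative, and includes finite temperature,
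spatial correlations and the quantum fluctuations of the deformed condensate
\cite{lopatin,gaul,geier,mueller}. Up to the recent analysis of Ref.~\cite{mueller}, these
formulas for the depletions are of first order in the disorder correlator.

The second group addresses stronger disorder through simulations and Leggett's bounds
\cite{astra,perez}, scaling arguments \cite{falco}, or resummations. One such resummation of
the Gross-Pitaevskii equation predicts a first-order loss of superfluidity \cite{navez}. In one
dimension the transition at weak coupling is attributed to rare weak links with a power-law
distribution, whose exponent is an input of the theory \cite{altman,pollet}. The closest work
to ours is by Fontanesi, Wouters and Savona. They located the mean-field transition numerically
\cite{font1} and related it to the probability of finding a vanishing density \cite{font2}.
Rigorous results for a model of random point scatterers cover limiting regimes in which the
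superfluid fraction tends to zero or to one \cite{koenenberg}. To our knowledge, neither the
critical point nor the weak-link exponent of the white-noise problem has been determined
analytically.

Here we go past the Gaussian result in both directions. In Sec.~\ref{sec:2} we define the
condensate and superfluid densities on the inhomogeneous saddle point. In Sec.~\ref{sec:3} we
compute the next order of both depletions, Eqs.~\eqref{n0final} and \eqref{nsfinal}. In
Sec.~\ref{sec:4} we find the exact weak-link exponent, critical point and critical behaviour in
one dimension, Eqs.~\eqref{tail}, \eqref{muc} and \eqref{transition}. In Sec.~\ref{sec:5} we
show that the saddle point has no such transition in two and three dimensions. The Conclusions
discuss the limits of these results, and three appendices collect integrals and estimates.

\section{Disorder at the saddle point}
\label{sec:2}

We consider bosons of mass $m$ with a contact repulsion $g$, described by the Euclidean action
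\begin{equation}
S=\int_0^{\beta\hbar}d\tau\int d^d\br\,\bigg\{\psi^*\Big[\hbar\partial_\tau
-\frac{\hbar^2\nabla^2}{2m}+\UD(\br)-\mu\Big]\psi+\frac g2|\psi|^4\bigg\}\;.
\end{equation}
The potential is a centered Gaussian field with
$\av{\UD(\br)\UD(\br')}=\gamma^2\delta(\br-\br')$, where brackets denote the disorder average.
For $d=2,3$ we first convolve it with a smooth, compactly supported kernel of unit integral.
The range of the kernel is sent to zero in Sec.~\ref{sec:3} and kept finite in
Sec.~\ref{sec:5}.

At zero temperature, the disorder terms of the Gaussian theory \cite{huang,giorgini,cs} read,
to leading order,
\begin{equation}
\frac{n_0}{n}=1-\varepsilon\;,\qquad \frac{n_s}{n}=1-\frac4d\,\varepsilon\;,\qquad
\varepsilon=\frac{\Gamma(2-d/2)}{4\pi^{d/2}}\Big(\frac{m}{\hbar^2}\Big)^{d/2}
(gn)^{d/2-2}\,\gamma^2\;.
\label{HM}
\end{equation}
They depend on $g$ only through $gn$, so they survive when $g\to0$ at fixed $gn$ and $\gamma$.
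The rescaling $\psi\to\psi/\sqrt g$ puts a factor $1/g$ in front of the action. This limit is
thus described by the saddle point, i.e. by the Gross-Pitaevskii equation
\begin{equation}
-\frac{\hbar^2}{2m}\nabla^2\psi+\UD\psi+g\psi^3=\mu\psi\;,\qquad\psi>0\;.
\label{GP}
\end{equation}
All our results are statements about Eq.~\eqref{GP}.

Let us specify its solution in infinite volume. Two solutions obey
\begin{equation}
\frac{\hbar^2}{2m}\nabla\cdot\Big[\psi_1^2\,\nabla\frac{\psi_2}{\psi_1}\Big]
=g\,\psi_1\psi_2\,(\psi_2^2-\psi_1^2)\;.
\label{comparison}
\end{equation}
By the maximum principle, $\psi_2\le\psi_1$ on the boundary of a box implies $\psi_2\le\psi_1$
inside. Let $\psi_Q\geq0$ minimize the grand potential in a box $Q$ with hard walls. It is
strictly positive inside $Q$ as soon as the lowest single-particle level lies below $\mu$. This
happens almost surely for large $Q$, since a Gaussian potential has arbitrarily deep wells. By
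Eq.~\eqref{comparison}, $\psi_Q$ increases with $Q$, and by App.~\ref{app:local} it stays
locally bounded. Its limit $\psi$ is the ground state. It is a stationary and ergodic random
field, because it is a translation-covariant function of the noise.

The total density and the density of the zero-momentum condensate are
\begin{equation}
n=\av{\psi^2}\;,\qquad n_0=\av{\psi}^2\;.
\end{equation}
The superfluid density measures the cost of a phase twist \cite{fbj,leggett}. A phase
$mv_s\vartheta(\br)/\hbar$ costs the energy $\frac12mv_s^2\int\psi^2|\nabla\vartheta|^2$, while
the readjustment of the modulus contributes only at order $v_s^4$. Hence
\begin{equation}
n_s=\lim_{L\to\infty}\frac1{L^d}\min\bigg\{\int_{[0,L]^d}d^d\br\;\psi^2|\nabla\vartheta|^2\;:\;
\vartheta=r_1\text{ on the boundary}\bigg\}\;.
\label{nsdef}
\end{equation}
The limit exists almost surely and is not random, by the subadditive ergodic theorem \cite{ak}.

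\section{Perturbative approach beyond the Gaussian order}
\label{sec:3}

\subsection{Density statistics and condensate depletion}

It is convenient to work at fixed $n$ and to write $\psi^2=n\,e^w/\av{e^w}$, with $\av w=0$. With
lengths in units of $\xi=\hbar/\sqrt{4mgn}$, Eq.~\eqref{GP} becomes
\begin{equation}
-\nabla^2w-\frac12|\nabla w|^2+\frac{e^w}{\av{e^w}}=\frac{\mu-\UD}{gn}\;.
\label{weq}
\end{equation}
Its average gives $\mu=gn[1-\frac12\av{|\nabla w|^2}]$, which contains the ultraviolet
divergences. We expand $w=w_1+w_2+w_3+\dots$ in powers of $\UD$. Up to additive constants,
\begin{equation}
\begin{aligned}
(1-\nabla^2)w_1&=-\UD/(gn)\;,\qquad (1-\nabla^2)w_2=\tfrac12\big(|\nabla w_1|^2-w_1^2\big)\;,\\
(1-\nabla^2)w_3&=\nabla w_1\cdot\nabla w_2-w_1w_2-\tfrac16\big(w_1^3-3\av{w_1^2}w_1\big)\;.
\end{aligned}
\label{hierarchy}
\end{equation}
The field $w_1$ has the spectrum $\mathcal S(k)=(4\varepsilon/I)(1+k^2)^{-2}$, where
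$I=(2\pi)^{-d}\int d^d\bk\,(1+k^2)^{-2}$.

For three momenta with $\bk_1+\bk_2+\bk_3=0$ we set $A_i=1+k_i^2$. The quadratic terms in
Eq.~\eqref{hierarchy} carry the vertex $-v_{ij}$, where
\begin{equation}
v_{12}=1+\bk_1\cdot\bk_2=\tfrac12(3+A_3-A_1-A_2)
\end{equation}
and similarly for the other pairs. We also introduce
\begin{equation}
\mathcal I[F]=\frac1{I^2}\int\frac{d^d\bk_1\,d^d\bk_2}{(2\pi)^{2d}}\,F\;,\qquad
[abc]=\mathcal I\big[A_1^{-a}A_2^{-b}A_3^{-c}\big]\;.
\end{equation}
The symbol $[abc]$ is symmetric in its indices, and $[220]=1$.

Up to order $\varepsilon^2$, only the second and third cumulants of $w$ are nonzero. The second
is $\kappa_2=\av{w_1^2}+\av{w_2^2}+2\av{w_1w_3}$. The last bracket in Eq.~\eqref{hierarchy} is
uncorrelated with $w_1$, so Wick's theorem gives
\begin{equation}
\kappa_2=4\varepsilon+2\varepsilon^2\,\mathcal I\bigg[\frac{4v_{23}^2}{A_1^2A_2^2A_3^2}\bigg]
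+8\varepsilon^2\,\mathcal I\bigg[\frac{4v_{12}v_{23}}{A_1^3A_2^2A_3}\bigg]\;.
\label{k2int}
\end{equation}
We expand the numerators, using $4v_{12}v_{23}=(3-A_2)^2-(A_1-A_3)^2$. The two integrals become,
respectively,
\begin{equation}
3+9[222]-6[122]-2[112]\qquad\text{and}\qquad 9[123]-6[113]-[112]+2-\frac d4\;.
\end{equation}
The term $-d/4$ comes from $A_1^{-3}(A_3^{-1}-A_3A_2^{-2})$, the only piece which needs the
cutoff. The cutoff is even in $\bk_2$, and for $d<4$ the $\bk_2$ integral of the bracket tends
to $-k_1^2I$ when it is removed.

If $1+k_i^2$ is replaced by $t+k_i^2$, the integral in $[abc]$ scales as $t^{d-a-b-c}$.
Differentiation at $t=1$ yields $[222]+4[123]=(5-d)[122]$ and $2[122]+2[113]=(4-d)[112]$.
Therefore
\begin{equation}
\kappa_2=4\varepsilon+\big\{22-2d+18(7-d)[122]-12(9-2d)[112]\big\}\,\varepsilon^2\;.
\label{k2}
\end{equation}
The three-point spectrum of $w$ comes from $\av{w_1w_1w_2}$ and its permutations,
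\begin{equation}
\mathcal T=-\frac{8\varepsilon^2}{I^2}\,\frac{\mathcal N}{A_1^2A_2^2A_3^2}\;,\qquad
\mathcal N=2(A_1v_{23}+A_2v_{13}+A_3v_{12})=\sum_i(A_i^2+3A_i)-2\sum_{i<j}A_iA_j\;,
\label{bispectrum}
\end{equation}
and its integral is the third cumulant
\begin{equation}
\kappa_3=-24\big\{1-2[112]+3[122]\big\}\,\varepsilon^2\;.
\end{equation}
The two remaining integrals are convergent and are evaluated in App.~\ref{app:int}. The results
are listed in Table~\ref{tab:1}.

\begin{table}[h]
\begin{tabular}{c|c|c|c|c|c}
$\;d\;$&$\;[112]\;$&$\;[122]\;$&$\;(\kappa_2-4\varepsilon)/\varepsilon^2\;$&
$\kappa_3/\varepsilon^2$&$\Theta$\\ \hline
1&$8/9$&$17/27$&$40/3$&$-80/3$&$0$\\
2&$\mathsf L$&$1/3$&$48-60\mathsf L$&$\;-48(1-\mathsf L)\;$&$\;7\pi^2/12-9\mathsf L/4-7/2\;$\\
3&$2/3$&$1/9$&$0$&$0$&$16\ln2-3\ln3-47/6$
\end{tabular}
\caption{Quantities entering the order $\varepsilon^2$. Here
$\mathsf L=\sum_{j\ge0}[(3j+1)^{-2}-(3j+2)^{-2}]=0.7813\ldots$, and $\Theta$ is defined in
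Eq.~\eqref{nsgeneral}.}
\label{tab:1}
\end{table}

The cumulant expansion of $n_0/n=\av{e^{w/2}}^2/\av{e^w}$ gives
$\ln(n_0/n)=-\kappa_2/4-\kappa_3/8$ at this order. Up to terms of order $\varepsilon^3$, we obtain
\begin{equation}
\frac{n_0}{n}=\begin{cases}
1-\varepsilon+\frac12\varepsilon^2& d=1\text{ and }d=3\;,\\[2pt]
1-\varepsilon+\big(9\mathsf L-\frac{11}2\big)\varepsilon^2& d=2\;.
\end{cases}
\label{n0final}
\end{equation}

Thermodynamics provides two checks. The pressure is
$P=\frac g2\av{\psi^4}=\frac g2n^2e^{\kappa_2+\kappa_3}$, and $dP=n\,d\mu$. For $d=1$ this gives
\begin{equation}
\mu=gn\big(1-2\varepsilon-\tfrac43\varepsilon^2\big)\;.
\label{eos}
\end{equation}
The same result follows from the average of Eq.~\eqref{weq}, since inserting $k_1^2$ in the
integrands of Eq.~\eqref{k2int} yields $\av{w'^2}=4\varepsilon+\frac83\varepsilon^2$. For $d=3$
one finds a term $4gn\varepsilon^2\ln n$ in $\mu$. It matches the logarithm
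$-8gn\varepsilon^2\ln(\Lambda\xi)$ of the crossed two-loop self-energy with momentum cutoff
$\Lambda$.

\subsection{Superfluid response}

Let $\psi^2=n(1+\sigma)$. The optimal phase obeys $\nabla\cdot[(1+\sigma)\nabla\vartheta]=0$. In
infinite volume this reads $\nabla\vartheta=\mathbf e_1-\mathcal P\sigma\nabla\vartheta$, where
$\mathcal P_{ij}=k_ik_j/k^2$ is the longitudinal projector, taken to vanish on constants. We
iterate this equation in $n_s=n\av{(1+\sigma)\partial_1\vartheta}$ and use isotropy:
\begin{equation}
\frac{n_s}{n}=1-\frac1d\,\text{tr}\Big[\av{\sigma\mathcal P\sigma}
-\av{\sigma\mathcal P\sigma\mathcal P\sigma}
+\av{\sigma\mathcal P\sigma\mathcal P\sigma\mathcal P\sigma}\Big]+O(\varepsilon^3)\;.
\end{equation}
Let $\theta$ be the angle between $\bk_1$ and $\bk_2$, and $\alpha_i$ the angle between $\bk_i$
and $\bk_1+\bk_2$, so that $\theta=\alpha_1+\alpha_2$. We write $\mathcal S_i=\mathcal S(k_i)$,
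and $\int$ for the integral over both momenta with the measure $(2\pi)^{-2d}$. Since
$\sigma=e^w/\av{e^w}-1$, to order $\varepsilon^2$ we have
\begin{equation}
\begin{aligned}
\text{tr}\av{\sigma\mathcal P\sigma}&=\kappa_2+\tfrac12\kappa_2^2+\int\mathcal T\;,\\
\text{tr}\av{\sigma\mathcal P\sigma\mathcal P\sigma}&=\int\mathcal T\cos^2\theta
+\int\mathcal S_1\mathcal S_2\,(\cos^2\theta+2\cos^2\alpha_1)\;,\\
\text{tr}\av{\sigma\mathcal P\sigma\mathcal P\sigma\mathcal P\sigma}&=
\int\mathcal S_1\mathcal S_2\,(\cos^2\alpha_1+\cos\alpha_1\cos\alpha_2\cos\theta)\;.
\end{aligned}
\end{equation}
In the last line the third pairing vanishes, because it puts the central projector at zero
momentum.

We now symmetrize in the two momenta and use
$\cos^2\alpha_1+\cos^2\alpha_2-2\cos\alpha_1\cos\alpha_2\cos\theta=\sin^2\theta$. The integrals
containing $\mathcal S_1\mathcal S_2$ then involve only the angular mean of $\cos^2\theta$, which
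is $1/d$. The outcome is
\begin{equation}
\frac{n_s}{n}=1-\frac{\kappa_2}{d}+\frac{\kappa_2^2}{2d^2}+\frac{8\Theta}{d}\,\varepsilon^2\;,
\qquad\Theta=\mathcal I\bigg[\frac{\mathcal N\sin^2\theta}{A_1^2A_2^2A_3^2}\bigg]\;.
\label{nsgeneral}
\end{equation}
The first three terms reproduce the known effective conductivity of a log-normal medium
\cite{dagan}. The last one is due to the non-Gaussian statistics of $w$. With $\Theta$ from
App.~\ref{app:int}, and up to terms of order $\varepsilon^3$,
\begin{equation}
\frac{n_s}{n}=\begin{cases}
1-4\varepsilon-\frac{16}3\varepsilon^2& d=1\;,\\[3pt]
1-2\varepsilon+\big(21\mathsf L+\frac{7\pi^2}3-36\big)\varepsilon^2& d=2\;,\\[3pt]
1-\frac43\varepsilon+\big(\frac{128}3\ln2-8\ln3-20\big)\varepsilon^2& d=3\;.
\end{cases}
\label{nsfinal}
\end{equation}
The new coefficients are about $3.436$ for $d=2$ and $0.785$ for $d=3$.

The ratio $4/d$ between the two depletions is thus restricted to the leading order. At the next
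one it is multiplied by $1+\frac{11}6\varepsilon$, $1-0.186\,\varepsilon$ and
$1-0.089\,\varepsilon$ for $d=1,2,3$. Iterating the implicit equation $n=n_0+n_\gamma(n_0)$ of
Ref.~\cite{cs} happens to reproduce Eq.~\eqref{n0final} for $d=3$, but it gives none of the
other five coefficients. Note also that the new term hastens the decay of $n_s$ in one dimension
and slows it in two and three. The next sections show that the two cases differ at strong
disorder as well.

\section{The critical point of one-dimensional bosons}
\label{sec:4}

\subsection{A quartic oscillator for the weak links}

For $d=1$ the minimizer in Eq.~\eqref{nsdef} has $\vartheta'\propto\psi^{-2}$. The ergodic
theorem gives Leggett's formula \cite{leggett}
\begin{equation}
n_s=1/\av{\psi^{-2}}\;,
\label{leggett}
\end{equation}
with $n_s=0$ if the average diverges. We therefore need the probability of a very low density.

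We measure energies in units of $E_\gamma=(m\gamma^4/2\hbar^2)^{1/3}$, lengths in units of
$\hbar/\sqrt{2mE_\gamma}$ and densities in units of $E_\gamma/g$. Then $\UD=\sqrt2\,dB/dx$, with
$B$ a standard two-sided Brownian motion. In terms of $\nu=\mu/E_\gamma$ and $z=\psi'/\psi$,
Eq.~\eqref{GP} reads
\begin{equation}
\psi''=(\UD-\nu+\psi^2)\psi\;,\qquad dz=(\psi^2-\nu-z^2)\,dx+\sqrt2\,dB\;.
\label{riccati}
\end{equation}
The noise is additive in the second form, so the equation makes sense for each realization.

Where the density is low, the nonlinear term is small. As in Kesten's theory of power-law tails
\cite{kesten73}, we look for a function $\psi^sh(z)$ which the linear equation conserves on
average. This requires
\begin{equation}
h''-(z^2+\nu)h'+szh=0\;.
\label{heq}
\end{equation}
Tilted Riccati operators of this type are familiar from the study of generalized Lyapunov
exponents \cite{fyodorov}. With $h=e^W\varphi$ and $W=z^3/6+\nu z/2$, Eq.~\eqref{heq} becomes
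$\mathcal H\varphi=0$, where
\begin{equation}
\mathcal H=-\frac{d^2}{dz^2}+\frac{(z^2+\nu)^2}{4}-(1+s)z\;.
\label{oscillator}
\end{equation}

Let $E(\nu,s)$ be the lowest eigenvalue of $\mathcal H$ on the real line. It is simple and
depends analytically on $\nu$ and $s$. At $s=0$ we have
$\mathcal H=(-\partial_z+W')(\partial_z+W')$. Since $e^{-W}$ is not normalizable, $E(\nu,0)>0$.
By the variational principle, $E$ is concave in $s$ and tends to $-\infty$ as $s\to\infty$.
Hence the equation
\begin{equation}
E\big(\nu,s(\nu)\big)=0
\label{sdef}
\end{equation}
has exactly one positive root, at which $\partial_sE<0$, and $s(\nu)$ is analytic. The
Hellmann-Feynman formula gives $\partial_\nu E=\frac12\int(z^2+\nu)\varphi^2dz$ for the
normalized ground state. Thus $s'(\nu)>0$ for $\nu\ge0$.

From now on $s=s(\nu)$, and $\varphi>0$ is the corresponding ground state. The Liouville-Green
asymptotics \cite{olver} give $\varphi\propto z^se^{-W}$ for $z\to+\infty$ and
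$\varphi\propto|z|^{-2-s}e^{W}$ for $z\to-\infty$. So $h$ and $h'$ vanish at $-\infty$, and $h$
grows as $z^s$ at $+\infty$. There, Eq.~\eqref{heq} gives
$h'=s\,e^{2W}\int_z^\infty t\,e^{-2W(t)}h(t)\,dt=O(z^{s-1})$. With $z_+=\max(z,0)$, it follows that
\begin{equation}
h+|h'|\le C(1+z_+)^s\quad\text{for all }z\;,\qquad h\ge c\,(1+z)^s\quad\text{for }z\ge0\;.
\label{hbounds}
\end{equation}
In this section $c$ and $C$ denote positive constants, which may change from line to line and
can be chosen uniformly for $\nu$ in a bounded interval.

\subsection{The distribution of low densities}

The ground state at a point depends on the potential on both sides of it, so It\^o's calculus
does not apply to $\psi$. We compare it with solutions of the initial-value problems
\begin{equation}
\chi''=(\UD-\nu+\lambda\chi^2)\chi\;,\qquad\chi(0)>0\;,\quad\chi'(0)\ge0\;,
\end{equation}
with $\lambda=0$ or $\lambda=1$. Let $\ell$ be the first zero of $\chi$ on $x>0$, and set
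$R=\chi+(\chi')_+$ and $R_0=R(0)$. Let $T_r$ be the first point where $R\ge r$, and
$p(r)=\Prob(T_r<\ell)$. We have $\chi'(T_r)\ge0$, since otherwise $R=\chi$ would be decreasing
at $T_r$. For $\lambda=1$ we only consider $r\le1$.

Before $T_r$ we have $\lambda\chi^2\le1$. So $z=\chi'/\chi$ stays below the solution of
$d\bar z=(1-\nu-\bar z^2)dx+\sqrt2\,dB$ with the same initial value. From any starting point,
$\bar z$ reaches $-\infty$ within a mean distance at most
\begin{equation}
\bar\ell=\sqrt\pi\int_0^\infty t^{-1/2}e^{-t^3/12-(\nu-1)t}\,dt<\infty\;,
\end{equation}
the inverse integrated density of states at energy $\nu-1$ \cite{frisch,halperin}. A divergence
of $z$ to $-\infty$ is a zero of $\chi$. Therefore $\av{\min(T_r,\ell)}\le\bar\ell$.

Consider $Y=\chi^sh(z)$. By It\^o's formula and Eq.~\eqref{heq},
\begin{equation}
dY=\lambda\,\chi^{s+2}h'(z)\,dx+\sqrt2\,\chi^sh'(z)\,dB\;.
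\end{equation}
By Eq.~\eqref{hbounds}, $Y$ and $\chi^s|h'|$ are at most $CR^s$. Moreover $Y\to0$ at $\ell$, and
$Y\ge c\,r^s$ at $T_r$. The stochastic integral stopped at $\min(T_r,\ell)$ has a bounded
integrand and an integrable duration, so its mean vanishes:
\begin{equation}
\big\langle Y(T_r)\,\mathbf 1_{T_r<\ell}\big\rangle
=Y(0)+\lambda\Big\langle\int_0^{\min(T_r,\ell)}\chi^{s+2}h'(z)\,dx\Big\rangle\;.
\label{stopping}
\end{equation}
For the linear equation with $\chi(0)=1$ and $\chi'(0)=0$, this gives
\begin{equation}
p(r)\ge c\,r^{-s}\qquad(\lambda=0,\ r\ge1)\;.
\label{linear}
\end{equation}

For $\lambda=1$, the integrand in Eq.~\eqref{stopping} is bounded by
$CR^{s+2}=C(s+2)\int_0^ru^{s+1}\mathbf 1_{R>u}\,du$. By the strong Markov property at $T_u$, the
mean length of the set where $R>u$ is at most $\bar\ell\,p(u)$. We obtain
\begin{equation}
r^sp(r)\le CR_0^s+C\int_0^ru^{s+1}p(u)\,du\qquad(0<r\le1)\;,
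\end{equation}
which holds trivially for $r\le R_0$. Gronwall's inequality yields $p(1)\le CR_0^s$. Since
$\min(T_1,\ell)$ is almost surely finite, a solution which has no zero on its interval of
existence must have $T_1<\ell$. Thus
\begin{equation}
\Prob(\chi\text{ has no zero})\le CR_0^s\qquad(\lambda=1)\;.
\label{nonlinear}
\end{equation}

We return to the ground state and first bound $\Prob(\psi(0)\le\delta)$ from above. In
App.~\ref{app:local} we construct a random variable $Z>0$ with Gaussian tails, depending only on
the noise in $[-1,1]$. It has the property that $\psi'/\psi<Z$ at every $x\in[0,1]$ where
$\psi\le1$. Suppose that $\psi(0)\le\delta$ and $\delta e^Z\le1$. Then $\psi(x)\le\delta e^{Zx}$
on $[0,1]$, and $\psi'(1)<Z\psi(1)$.

Start the nonlinear solution at $x=1$ with $\chi=\delta e^Z$ and $\chi'=Z\chi$. The ratio
$\chi/\psi$ is initially increasing and at least one, and by Eq.~\eqref{comparison} it remains
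so. Hence $\chi$ has no zero. The mirror argument applies on $x<-1$. Given the noise in
$[-1,1]$, these two events are independent, and Eq.~\eqref{nonlinear} bounds the probability of
each by $C[\delta e^Z(1+Z)]^s$. If $\delta e^Z>1$, this bound exceeds one for $C\geq1$, so that
case is covered too. Averaging over $Z$ gives
\begin{equation}
\Prob\big(\psi(0)\le\delta\big)\le C\delta^{2s}\;.
\end{equation}

For the opposite bound, take the linear solution with $\chi(0)=1$ and $\chi'(0)=0$. Require
$T_r<\ell$, and also that $\sqrt2\,[B(T_r+t)-B(T_r)]-\nu t$ stay within a small fixed distance
of zero for $0\le t\le2$. The second requirement is independent of the first and has a positive
probability which does not depend on $r$. Under it, the two fundamental solutions issued from
$T_r$ are close to $1$ and to $t$, together with their derivatives. Since $\chi'(T_r)\ge0$, the
function $\chi$ stays positive up to $x_+=T_r+1$, and $\chi(x_+)\ge r/2$. In addition,
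Eq.~\eqref{KO} gives $\psi(x_+)\le C$.

The same construction on the left, which is independent, gives a point $x_-<0$. By
Eq.~\eqref{linear}, both succeed with probability at least $c\,r^{-2s}$. On $[x_-,x_+]$ we have
$[\chi^2(\psi/\chi)']'=\chi\psi^3>0$. So $\psi/\chi$ is largest at an endpoint, and
$\psi(0)\le2C/r$. Choosing $r=2C/\delta$ and combining the two bounds, we have proved that, for
every real $\nu$,
\begin{equation}
c\,\rho^{\,s(\nu)}\le\Prob\big(\psi^2\le\rho\big)\le C\rho^{\,s(\nu)}\qquad(0<\rho\le1)\;.
\label{tail}
\end{equation}
The tail of the density of the interacting gas is thus fixed exactly by the linear problem
\eqref{oscillator}.

\subsection{Superfluid response and critical chemical potential}

We have $\av{\psi^{-2}}=\int_0^\infty\rho^{-2}\,\Prob(\psi^2\le\rho)\,d\rho$. By
Eq.~\eqref{tail}, this is infinite for $s\le1$, while for $s>1$
\begin{equation}
\frac{c}{s-1}\le\av{\psi^{-2}}\le1+\frac{C}{s-1}\;.
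\label{inverse}
\end{equation}
It remains to solve $s(\nu)=1$. A solution exists. Indeed, the trial state $e^{-3(z-1)^2/4}$
gives $E(0,1)\le-5/12$, whereas $E(2,1)>0$ because $(z^2+2)^2/4>2z$.

The value $s=1$ has an additional symmetry. Differentiating Eq.~\eqref{heq} twice, we get
\begin{equation}
h'''-(z^2+\nu)h''-zh'+h=0\;,\qquad h''''-(z^2+\nu)h'''-3zh''=0\;.
\label{twice}
\end{equation}
So $h''$ solves Eq.~\eqref{heq} with $s=-3$, and $e^{-W}h''=(\partial_z+W')^2\varphi$ solves the
same equation as $\varphi(-z)$. Both decay at infinity, so they are proportional. In terms of
$h$, there is a constant $\kappa$ such that
\begin{equation}
h''(z)=\kappa\,e^{2W(z)}h(-z)\;.
\label{duality}
\end{equation}
Normalize $h(0)=1$ and set $y=h'(0)$. At the origin, Eqs.~\eqref{heq} and \eqref{duality} give
$h''(0)=\nu y=\kappa$. Eqs.~\eqref{twice} and \eqref{duality} give
$h'''(0)=\nu\kappa-1=\kappa(\nu-y)$. It follows that $\nu y^2=1$, and in particular $\nu>0$.

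On the other hand, $y=\nu/2+\varphi'(0)/\varphi(0)$. For $z<0$ the potential in $\mathcal H$ is
positive. Therefore $\varphi(-t)/\varphi(0)$ is the minimizer in
\begin{equation}
F(\nu)=\min_{f(0)=1}\int_0^\infty\big(f'^2+\mathcal Uf^2\big)\,dt\;,\qquad
\mathcal U(t)=\frac{(t^2+\nu)^2}4+2t\;,
\label{Fdef}
\end{equation}
and an integration by parts gives $\varphi'(0)/\varphi(0)=F(\nu)>0$. Every solution $\nu_c$ of
$s(\nu)=1$ thus satisfies
\begin{equation}
F(\nu_c)=\frac1{\sqrt{\nu_c}}-\frac{\nu_c}2\;.
\label{nuc}
\end{equation}
For positive arguments the left side increases and the right side decreases, so $\nu_c$ is
unique. The trial functions of App.~\ref{app:nuc} enclose it:
\begin{equation}
\mu_c=\nu_c\Big(\frac{m\gamma^4}{2\hbar^2}\Big)^{1/3}\;,\qquad0.59<\nu_c<0.60\;.
\label{muc}
\end{equation}
Since $s'(\nu_c)>0$, the function $s(\nu)-1$ has the sign of $\nu-\nu_c$ and vanishes linearly.
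From Eqs.~\eqref{leggett} and \eqref{inverse} we conclude, in physical units, that
\begin{equation}
n_s=0\ \text{ for }\mu\le\mu_c\;,\qquad n_s>0\ \text{ for }\mu>\mu_c\;,\qquad
c\le\frac{g\,n_s}{\mu-\mu_c}\le C\ \text{ as }\mu\to\mu_c^+\;.
\label{transition}
\end{equation}
The transition is continuous, with exponent one. The condition $s=1$ also agrees with the
criterion of Ref.~\cite{font2}: $\Prob(\psi^2\le\rho)/\rho$ tends to zero with $\rho$ exactly in
the superfluid phase.

A comparison with the numerical phase boundary requires the density, which we can only
estimate. Inserting $\mu_c$ in the truncated equation of state \eqref{eos}, with
$\varepsilon=\frac12(E_\gamma/2gn)^{3/2}$, gives $gn_c\approx0.99E_\gamma$ and
$\varepsilon_c\approx0.18$. The white-noise result of Ref.~\cite{font1} corresponds in our units
to $gn_c\approx0.95E_\gamma$ and $\varepsilon_c\approx0.19$. The zero of Eq.~\eqref{nsfinal} is
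at $\varepsilon\approx0.20$, and that of Eq.~\eqref{HM} is at $0.25$.

\section{Persistence of the superflow in higher dimensions}
\label{sec:5}

For $d=2,3$ the current can go around a weak link. We make this precise by adapting the
crossing argument for random resistor networks \cite{kesten82}. The smoothing kernel, $\gamma>0$
and $\mu$ are arbitrary but fixed. We use two published results.
\begin{itemize}
\item Given $k$ and $p<1$, there is $p'<1$ with the following property. Suppose that each site
of $\mathbb Z^d$ is open with probability at least $p'$, and that sets of sites at distance
greater than $k$ are independent. Then the open sites stochastically dominate independent site
percolation with parameter $p$ \cite{lss}.
\item In supercritical site percolation on $\mathbb Z^2$ there is $c>0$ such that an $N\times N$
square contains $cN$ disjoint open left-right paths, with probability tending to one as
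$N\to\infty$ (Ref.~\cite{kesten82}, Chap.~11).
\end{itemize}

Tile space with cubes $q_j$ of side $a$, larger than the correlation range. Let $Q_j$ be the
concentric cube of side $3a$. We call $j$ open if $\psi_{Q_j}^2\ge\rho_*$ throughout $q_j$. This
event depends only on the potential in $Q_j$, so the independence condition holds with $k=4$ in
the maximum norm. By Eq.~\eqref{comparison}, the true ground state also satisfies
$\psi^2\ge\rho_*$ on every open cube.

As noted in Sec.~\ref{sec:2}, $\psi_{Q_j}$ is strictly positive inside $Q_j$ with probability
tending to one as $a$ grows. It then has a positive minimum on $q_j$. Choosing first $a$ large
and then $\rho_*>0$ small, we make the open probability as close to one as we wish.

Take $L=Na$ and slice the box into $N^{d-2}$ planar layers containing the first axis. By the two
results above, with probability tending to one at least half of the layers have $cN$ disjoint
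crossings. We obtain $M\ge cN^{d-1}/2$ disjoint chains of open cubes joining $r_1=0$ to $r_1=L$.
Their numbers of cubes $N_i$ satisfy $\sum_iN_i\le N^d$.

By the Poincar\'e and trace inequalities, the squared difference between the means of
$\vartheta$ on two faces of a cube is at most $C_da^{2-d}\int_{q_j}|\nabla\vartheta|^2$. Along a
chain these differences add up to $L$. Applying the Cauchy-Schwarz inequality first along each
chain and then over the chains, we find
\begin{equation}
\int_{[0,L]^d}\psi^2|\nabla\vartheta|^2\ge\frac{\rho_*a^{d-2}L^2}{C_d}\sum_{i=1}^M\frac1{N_i}
\ge\frac{\rho_*a^{d-2}L^2}{C_d}\,\frac{M^2}{N^d}\ge\frac{c^2\rho_*}{4C_d}\,L^d\;.
\end{equation}
According to Eq.~\eqref{nsdef}, this proves that
\begin{equation}
n_s>0\qquad\text{for every }\gamma>0\text{ and every }\mu\qquad(d=2,3)\;.
\label{positive}
\end{equation}

The Gaussian formula, which Ref.~\cite{cs} also gives for correlated disorder, predicts a zero
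of $n_s$ that persists as $g\to0$. Equation~\eqref{positive} shows that for $d=2,3$ this zero is
an artefact of the truncation. It also excludes, for potentials of finite range, a mean-field
transition of the kind proposed in Ref.~\cite{navez}. The Bose glass at finite $g$ is not
excluded, since $n_s$ can be very small and quantum phase fluctuations can then destroy
coherence \cite{fisher,falco}.

\section{Conclusions and future perspectives}

We have extended the Gaussian theory of dirty bosons by keeping the nonlinear dependence of the
saddle point on the random potential. Equations~\eqref{n0final} and \eqref{nsfinal} give both
depletions to second order in $\gamma^2$. In one dimension the superflow is destroyed at the
chemical potential fixed by Eq.~\eqref{nuc}, and the superfluid density vanishes linearly there.
In two and three dimensions it survives at the saddle point for any strength of finite-range
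Gaussian disorder.

These results have definite limits. We have taken Eq.~\eqref{GP} as the weak-coupling theory and
have not derived it from the many-body problem. In three dimensions the quantum correction to
$n_s/n$ is expected at order $\varepsilon\sqrt{na_s^3}$, with $a_s$ the scattering length, so the
new term should be the leading correction for $\sqrt{na_s^3}\ll\varepsilon\ll1$.
Section~\ref{sec:3} gives coefficients of a perturbation series, with no bound on the remainder.
Sections~\ref{sec:4} and \ref{sec:5} involve no expansion, apart from the estimate of the
critical density. We have not shown that the bound behind Eq.~\eqref{positive} is uniform as the
correlation range goes to zero.

A natural next step is to restore quantum fluctuations in one dimension. The weak-link theory of
Ref.~\cite{pollet} places the transition at the Luttinger parameter $K=1/\zeta$, when the weakest
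of $N$ links scales as $N^{\zeta-1}$. Equation~\eqref{tail} suggests $\zeta=1-1/s(\nu)$. We
therefore conjecture that, at large $K$, the phase boundary of the continuum gas follows
$s(\nu)=K/(K-1)$. This relation has no adjustable parameter and could be tested by quantum Monte
Carlo methods.

\appendix

\section{Evaluation of the two-loop integrals}
\label{app:int}

Let $G_a(r)$ be the Fourier transform of $(1+k^2)^{-a}$. Then $I=G_2(0)$ and
$[abc]=I^{-2}\int d^d\br\,G_aG_bG_c$. For $d=1,2,3$ the pair $(G_1,G_2)$ is, respectively,
\begin{equation}
\Big(\frac{e^{-r}}2,\frac{(1+r)e^{-r}}4\Big)\;,\qquad
\Big(\frac{K_0(r)}{2\pi},\frac{rK_1(r)}{4\pi}\Big)\;,\qquad
\Big(\frac{e^{-r}}{4\pi r},\frac{e^{-r}}{8\pi}\Big)\;.
\end{equation}
For $d=1,3$ the values of $[112]$ and $[122]$ are elementary. For $d=2$ they follow from
$K_0'=-K_1$, $(rK_1)'=-rK_0$ and $\int_0^\infty rK_0^3\,dr=3\mathsf L/4$ \cite{bailey}.

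Let $\{abc\}$ denote $[abc]$ with a factor $\sin^2\theta$ inserted. It is symmetric in its first
two indices, and Eq.~\eqref{bispectrum} gives
\begin{equation}
\Theta=\{220\}+2\{022\}-2\{112\}-4\{211\}+6\{122\}+3\{221\}\;,\qquad\{220\}=1-\frac1d\;.
\label{Thetasum}
\end{equation}
Introduce radial functions $\Phi_a$ with $-\nabla^2\Phi_a=G_a$. In position space, the factor
$\sin^2\theta$ replaces $G_aG_b$ by
\begin{equation}
\nabla^2\Phi_a\nabla^2\Phi_b-\partial_i\partial_j\Phi_a\,\partial_i\partial_j\Phi_b
=\frac{d-1}{r^{d-1}}\big(r^{d-2}\Phi_a'\Phi_b'\big)'\;.
\end{equation}
By Gauss's law, $\Phi_a'=-M_a/(S_dr^{d-1})$. Here $S_d$ is the area of the unit sphere, $M_a(r)$
is the integral of $G_a$ over the ball of radius $r$, and $M_0=1$. An integration by parts yields
\begin{equation}
\{abc\}=-\frac{d-1}{S_dI^2}\int_0^\infty\frac{M_aM_b\,G_c'}{r^d}\,dr\;.
\end{equation}

For $d=3$, $M_1=1-(1+r)e^{-r}$ and $M_2=M_1-r^2e^{-r}/2$. Each integral is a convergent
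combination of terms $r^{-j-1}e^{-br}$. In such a combination, a term with $j\ge0$ may be
assigned its finite part $(-b)^j(H_j-\ln b)/j!$, where $H_j$ is the harmonic number. This gives
\begin{equation}
\begin{aligned}
&\{022\}=2\ln2-1\;,\qquad\{112\}=2\ln3-2\;,\qquad\{122\}=2\ln2-\tfrac43\;,\\
&\{211\}=\tfrac32-\ln3\;,\qquad\{221\}=\tfrac76-\ln3\;.
\end{aligned}
\end{equation}

For $d=2$, $M_1=1-rK_1$ and $M_2=M_1-r^2K_0/2$. Besides the cubic moment above, we need
$\int_0^\infty rK_0^2\,dr=1/2$ and $\int_0^\infty K_0M_1\,dr/r=\pi^2/24$. Integrations by parts
give $\int_0^\infty K_0M_1^2\,dr/r=\pi^2/24-3\mathsf L/8$ and
$\int_0^\infty M_1^j\,dr/r^3=(j/2)\int_0^\infty K_0M_1^{j-1}dr/r$ for $j=2,3$. We obtain
\begin{equation}
\begin{aligned}
&\{022\}=\frac{\pi^2}{12}-\frac12\;,\qquad\{112\}=\frac{\pi^2}{12}-\frac{3\mathsf L}4\;,\qquad
\{122\}=\frac{\pi^2}{12}-\frac12-\frac{\mathsf L}4\;,\\
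&\{211\}=\frac{3\mathsf L}2-\frac{\pi^2}{12}\;,\qquad
\{221\}=\frac{5\mathsf L}4-\frac{\pi^2}{12}\;.
\end{aligned}
\end{equation}
Substitution in Eq.~\eqref{Thetasum} gives the last column of Table~\ref{tab:1}.

\section{Local bounds on positive solutions}
\label{app:local}

The first bound is of Keller-Osserman type \cite{keller}. Let $\psi>0$ solve
Eq.~\eqref{riccati} on $[x_0-1,x_0+1]$, and let $b$ be the maximum of $|B(x)-B(x_0)|$ there. Set
$\eta=\cos^2[\pi(x-x_0)/2]$ and $f=\eta\psi$. Multiplying the equation by $\eta^2\psi$ and
integrating gives
\begin{equation}
\int\big(f'^2+\eta^2\psi^4\big)=\int\big(\eta'^2\psi^2+\nu f^2\big)
+2\sqrt2\int\big[B-B(x_0)\big]ff'\;.
\end{equation}
The last term is at most $\int(\frac12f'^2+4b^2f^2)$. Moreover $\eta'^2\le\pi^2\eta$ and
$f^2\le\eta\psi^2$. With $D=\pi^2+|\nu|+4b^2$, we get
$\frac12\int f'^2\le\int(D\eta\psi^2-\eta^2\psi^4)\le D^2/2$. Since $f$ vanishes at the
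endpoints, $f(x_0)^2\le\int f'^2$, and therefore
\begin{equation}
\psi(x_0)\le\pi^2+|\nu|+4b^2\;.
\label{KO}
\end{equation}
For a smooth potential in $d=2,3$, the same identity on a ball bounds $\int\eta^2\psi^4$ by a
multiple of $(1+|\mu|+\sup|\UD|)^2$. Hence $n$ is finite. Local boundedness follows because
$\psi$ is a subsolution of the linear equation.

For the second bound, define
\begin{equation}
J=1+|\nu|+\sqrt2\max_{x,x'\in[-1,1]}|B(x)-B(x')|\;,\qquad Z=2J+4\;.
\end{equation}
Suppose that $\psi(x)\le1$ and $z(x)\ge Z$ at some $x\in[0,1]$, and let
$\omega(t)=z(x)+\int_{x-t}^xz^2$ for $0\le t\le1$. As long as $z$ stays positive on $[x-t,x]$, we
have $\psi\le1$ there. Equation~\eqref{riccati} then gives
$z(x-t)\ge\omega(t)-J\ge\omega(t)/2$. So $z$ does stay positive, and $\omega'\ge\omega^2/4$. This
forces $\omega$ to diverge at some $t\le4/Z<1$, which is impossible for a positive solution.
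Hence $z(x)<Z$ whenever $x\in[0,1]$ and $\psi(x)\le1$.

\section{Bounds on the critical constant}
\label{app:nuc}

In Eq.~\eqref{Fdef} choose $f=(1-2t/5)^3$ for $t\le5/2$, and $f=0$ beyond. This gives
\begin{equation}
F(\nu)\le\frac{18}{25}+\frac{25}{112}+\frac{625}{59136}+\frac{125}{4032}\,\nu+\frac5{56}\,\nu^2\;.
\end{equation}
At $\nu=0.59$ the right side is below $1.004$, while $\nu^{-1/2}-\nu/2>1.006$. Hence
$\nu_c>0.59$.

Conversely, let $u$ be continuous and piecewise smooth, with at most linear growth. For every
admissible $f$,
\begin{equation}
\int_0^\infty\big(f'^2+\mathcal Uf^2\big)\,dt=u(0)+\int_0^\infty(f'+uf)^2\,dt
+\int_0^\infty\big(\mathcal U+u'-u^2\big)f^2\,dt\;.
\end{equation}
Take $\nu=0.6$, with $u=0.992+0.9t-0.1t^2+0.1t^3$ on $[0,2]$ and $u=t+1.192$ beyond. On $[0,2]$,
\begin{equation}
\mathcal U+u'-u^2=0.005936+t\,\big[0.0144-0.0116t-0.0184t^2+0.06t^3\big]+0.01\,t^5(2-t)\;.
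\end{equation}
The bracket is at least $0.004$ for $t\le1/2$, and at least $0.0144-0.0116\,t(1-t)>0$ for
$t\ge1/2$. For $t\ge2$ we have $\mathcal U+u'-u^2=0.25t^4-0.7t^2-0.384t-0.330864$, which is
positive at $t=2$ and increasing. It follows that $F(0.6)\ge0.992$, while
$0.6^{-1/2}-0.3<0.991$. Hence $\nu_c<0.60$.

\end{document}
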